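\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wri}{\operatorname{wr}}

\begin{document}

\title[Recognizing boundary slopes of alternating knots]{Recognizing a boundary slope of an alternating knot is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every non-zero rational number $r$, deciding whether $r$ is a boundary slope of a given hyperbolic alternating knot is NP-complete.
The main step is to determine, modulo $2$, all the boundary slopes of a family of arborescent alternating knots, using actions of the knot group on trees.
\end{abstract}

\maketitle

\section{Introduction}

A knot has only finitely many boundary slopes~\cite{H}, and for some knots one can write them down.
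Hatcher and Thurston~\cite{HT} did this for $2$-bridge knots, and Hatcher and Oertel~\cite{HO} for Montesinos knots.
The alternating knots in these families have only even integral slopes, which led Hatcher and Oertel to ask whether the same is true of all alternating knots.
Counterexamples were found by Kabaya (see~\cite{IMS}) and by Dunfield and Garoufalidis~\cite{DG}.
Ishikawa, Mattman, and Shimokawa~\cite{IMS} then realized every positive integer as a denominator, and asked whether every rational number is a slope of some alternating knot.
The slopes of any one knot can be computed with normal surfaces~\cite{JS}, but no description like that of~\cite{HT} has been found for alternating knots.

In this paper, we show that no description can be efficient unless $\mathrm{P}=\mathrm{NP}$, even if it is only required to recognize one fixed slope.
A \emph{boundary slope} will always be a rational number, the slope of an orientable essential surface in the knot exterior.
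We do not consider the meridian.
The slope $0$ occurs for every knot, and it turns out to be the only easy case.

\begin{thm}
\label{thm:NP}
Let $r$ be a non-zero rational number. The problem of deciding, from a knot diagram, whether $r$ is a boundary slope is NP-complete.
It remains NP-complete for reduced alternating diagrams of hyperbolic knots.
\end{thm}

The hard instances come from the following family.
Let $[1]$ be the tangle with one crossing whose over-strand joins SW to NE, and let $[a]$ be the horizontal sum of $a$ copies of $[1]$.
The \emph{stack} $T(a,Q)$ consists of $Q$ copies of $[a]$, one above the other. Put $V=T(1,3)$.
Choose $k\geq 1$, odd integers $a_0,\ldots,a_k\geq 3$, an even integer $Q_0\geq 2$, and odd integers $Q_1,\ldots,Q_k\geq 3$.
Set $N=k+2$ and $T_i=T(a_i,Q_i)$, and choose an even integer $n$ with
\begin{equation}
\label{eqn:n}
n>2N+\sum_{i=0}^k(a_i+1).
\end{equation}
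Let $K$ be the numerator closure of
\begin{equation}
\label{eqn:K}
T_0+T_1+\cdots+T_k+\underbrace{V+\cdots+V}_{N}+[n].
\end{equation}

\begin{thm}
\label{thm:family}
The link $K$ is a hyperbolic alternating knot. Let $\theta_i=\frac{a_i-1}{Q_i}$. For every subset $\Lambda\subset\{0,\ldots,k\}$, the number
\[
r_\Lambda=2n+6N-2Q_0a_0+2\sum_{i\in\Lambda}(1+\theta_i)
\]
is a boundary slope of $K$, and is the slope of a side of the Newton polygon of its $A$-polynomial.
Every boundary slope of $K$ is congruent modulo $2$ to one of the $r_\Lambda$.
\end{thm}

Thus, modulo $2$, the slopes of $K$ are exactly the subset sums of the numbers $2\theta_i$.
The proof of Theorem~\ref{thm:NP} also gives the following.
The first part answers the question of~\cite{IMS}, and the second concerns the parity in Hatcher and Oertel's question.

\begin{cor}
\label{cor:main}
\mbox{}
\begin{enumerate}
\item Every rational number is a boundary slope of a hyperbolic alternating knot.
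\item Deciding whether a hyperbolic alternating knot has an odd integral boundary slope is NP-complete.
\item For each rational $r\neq0$, deciding whether the Newton polygon of the $A$-polynomial of a hyperbolic alternating knot has a side of slope $r$ is NP-hard.
\end{enumerate}
\end{cor}

The papers~\cite{DG,IMS} give sufficient conditions for a slope to occur. For Theorem~\ref{thm:NP} we must also show that slopes do not occur, and for this we analyze arbitrary actions of the knot group on trees.
The quantities $X$, $Y$, and $\tau$ that we attach to a tangle are modeled on the weights and the twist of~\cite{HO}, which were adapted to arborescent knots in~\cite{IMNS}.
To produce slopes we build $\mathrm{SL}_2$-representations tangle by tangle (compare~\cite{Chen}) and close them up by Hensel's lemma. This last step plays the role of Kabaya's determinant criterion~\cite{Kabaya}.
Encoding a system of equations in fractions with small prime denominators is a known device, see Wojtczak~\cite{W}.
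Membership in NP is assembled from results of Jaco and Sedgwick~\cite{JS}, Agol, Hass, and Thurston~\cite{AHT}, and Lackenby~\cite{La21}.
Other problems about surfaces were shown to be NP-hard in~\cite{AHT}, for knots in arbitrary $3$-manifolds, and in~\cite{La17}, for links.

Theorem~\ref{thm:family} suggests the following problem.

\begin{problem}
Which finite subsets of $\mathbb{Q}/2\mathbb{Z}$ are the set of all residues of the boundary slopes of an alternating knot?
\end{problem}

Section~\ref{sec:trees} sets up the calculation of slopes from trees. Theorem~\ref{thm:family} is proved in Section~\ref{sec:family}, and Theorem~\ref{thm:NP} and its corollary in Section~\ref{sec:NP}.

\section{Actions on trees}
\label{sec:trees}

We first recall how a tree determines a boundary slope, and then divide the calculation among the tangles of a diagram.

\subsection{Slopes and axes}

We write $\ell(g)$ for the translation length of an isometry $g$ of a tree. If $\ell(g)>0$, then $A_g$ is its axis, directed by $g$.

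Suppose a knot group acts without inversions on a simplicial tree, and the meridian $\mu$ fixes no point. Scale the metric so that $\ell(\mu)=1$.
The longitude $\lambda$ translates $A_\mu$ by a signed rational distance, which we write as $-r$.
Then $r$ is a boundary slope. Conversely, every boundary slope arises in this way, from the tree dual to an essential surface. See~\cite{CS,Sh}.

We often use the fact that finitely many subtrees which meet pairwise have a common point.
We also need the standard description of the axis of a product, see~\cite[Section 1]{CM} or~\cite[Chapter 3]{Ch}.
If $I$ is an interval in a directed line, then $I+s$ is its translate by $s$.

\begin{lem}
\label{lem:pair}
Suppose $\ell(g)=\ell(h)=1$, and let $X=\frac12\ell(gh)$.
\begin{enumerate}
\item If $A_g$ and $A_h$ are disjoint, at distance $d$, then $X=1+d$. The axis $A_{gh}$ follows the shortest path from $A_h$ to $A_g$ and continues along $A_g$.
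\item If $A_g\cap A_h$ has length $d>0$, possibly infinite, and $g$ and $h$ run along it in opposite directions, then $X=\max(1-d,0)$. In all remaining cases $X=1$.
\item If $X>0$, then $g$ and $h$ run forwards along the intervals $I_g=A_g\cap A_{gh}$ and $I_h=A_h\cap A_{gh}$ of $A_{gh}$, and $I_g=I_h+X$.
If $X\neq1$, these intervals have length $\min(X,1)$.
If $X=1$, then $A_g\cap A_h$ is an interval $[s,s']$ of $A_{gh}$, possibly a point or unbounded, and $I_h=[s-1,s']$.
\item If $X=0$, then the fixed set of $gh$ meets $A_g$ and $A_h$ in the same non-empty set.
\end{enumerate}
\end{lem}

For (4), note that if $gh$ fixes $p$, then $h$ and $g^{-1}$ move $p$ the same distance, and a point lies on either axis exactly when this distance is $1$.

\subsection{Labeled tangles}

A \emph{labeling} of a diagram assigns to each directed arc an isometry of translation length $1$, so that reversing the direction inverts the label and the Wirtinger relations hold.
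Our tangles have no closed components.
Let $g_1,g_2,g_3,g_4$ be the labels of the NW, NE, SE, and SW ends, all directed outwards, and let $A_i$ be the axis of $g_i$.
We use the convention in which $g_1g_2g_3g_4=1$. For the tangle $[1]$, it reads
\[
g_2=g_4^{-1},\qquad g_3=g_4g_1^{-1}g_4^{-1}.
\]
Define
\[
C=g_4g_1=g_3^{-1}g_2^{-1},\quad E=g_1g_2=g_4^{-1}g_3^{-1},\quad X=\tfrac12\ell(C),\quad Y=\tfrac12\ell(E).
\]
The tangles in a horizontal sum have the same $C$, and those in a vertical sum have the same $E$.
If $X>0$, let $I_i=A_i\cap A_C$. Here $g_1,g_4$ run forwards along $A_C$ and $g_2,g_3$ run backwards.
If $Y>0$, let $J_i=A_i\cap A_E$. Here $g_1,g_2$ run forwards along $A_E$ and $g_3,g_4$ run backwards. By Lemma~\ref{lem:pair},
\begin{equation}
\label{eqn:J}
J_1=J_2+Y,\qquad J_4=J_3+Y.
\end{equation}

Each time a strand passes under an arc, its label is conjugated by a label of that arc. Composing these conjugations along a strand from end $i$ to end $j$ gives an element $w$ with $g_j=wg_i^{-1}w^{-1}$.
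Choose an \emph{origin} $o_i\in A_i$ at each end.
The \emph{displacement} of the strand is the signed distance from $o_j$ to $w(o_i)$, measured in the direction of $g_j$. It is unchanged if we traverse the strand the other way.
The \emph{twist} $\tau(o_1,o_2,o_3,o_4)$ is the sum of the displacements of the two strands.
Moving $o_i$ by $s$ in the direction of $g_i$ decreases the twist by $s$.

For a whole knot diagram, the same composition gives $w=\lambda\mu^{\wri}$, where $\wri$ is the exponent sum of $w$.
(This fixes our orientation of $S^3$. The other orientation would change the sign of every slope.)
A crossing $[1]$ contributes $+1$ to $\wri$ if one of its strands is directed to the left and the other to the right, and $-1$ otherwise.
If we cut the diagram into tangles and use the same origin on both sides of each cut, then displacements add up, and
\begin{equation}
\label{eqn:slope}
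r=\wri-\sum\tau .
\end{equation}

There are two natural ways to choose origins. The \emph{horizontal twist} $\tau_h$ is defined as follows.
\begin{itemize}
\item If $X<1$, take $o_1=o_4$ in $A_1\cap A_4$ and $o_2=o_3$ in $A_2\cap A_3$.
\item If $X\geq1$, choose $o\in A_C$, and let $o_i$ be its image under the isometry $A_C\to A_i$ that is the identity on $I_i$.
\end{itemize}
In each case a different choice moves the origins by amounts that sum to zero, so $\tau_h$ is well defined. It is additive under horizontal sums.
The \emph{vertical twist} $\tau_v$ is defined in the same way from $Y$, $E$, the intervals $J_i$, and the pairs of ends $\{1,2\}$ and $\{3,4\}$. It is additive under vertical sums.

\begin{lem}
\label{lem:compare}
The following hold for every labeled tangle.
\begin{enumerate}
\item If one of $X,Y$ is less than $1$ and the other is at least $1$, or if one is $0$ and the other is less than $1$, then $\tau_h=\tau_v$.
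\item If $X=1\leq Y$, then $J_1$ and $J_4$ share exactly one point, and $I_1$ and $I_2$ share at most one.
Either $J_1$ is ahead of $J_4$, $I_2$ is ahead of $I_1$, and $\tau_h=\tau_v-2Y$; or $J_1$ is behind $J_4$, $I_2$ is behind $I_1$, and $\tau_h=\tau_v+2Y$.
\item If $Y>1$, then $J_1=J_4+\sigma$ with $|\sigma|=X$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $X\leq1\leq Y$. The lines $A_1,A_4,A_E$ meet pairwise, so they have a common point $q$. Likewise $A_2,A_3,A_E$ have a common point $q'$.
Since $g_1$ and $g_4$ run in opposite directions along $A_E$, as do $g_2$ and $g_3$, we have
\[
\tau_v=\tau(q,q',q',q).
\]

(1) If $X<1\leq Y$, the right-hand side is $\tau_h$ by definition. The case $Y<1\leq X$ is symmetric.
If $X=0$ and $Y<1$, then $A_1$, $A_2$, and the fixed set of $C$ have a common point. By Lemma~\ref{lem:pair}(4) it lies on all four axes, and we may use it for every origin. The remaining case is symmetric.

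(2) An overlap of $J_1$ and $J_4$ of positive length would give $X<1$, so $J_1\cap J_4=\{q\}$. Similarly $I_1$ and $I_2$ share at most one point.
By~\eqref{eqn:J}, $q'$ lies at distance $Y$ behind $q$ on $A_E$. Both points lie on $A_C$ by Lemma~\ref{lem:pair}(3).
Let $s=\pm Y$ be the signed distance from $q$ to $q'$ along $A_C$. Since $q\in I_1$ and $q'\in I_2$, the interval $I_2$ is ahead of $I_1$ exactly when $s>0$. Taking $o=q$ gives
\[
\tau_h=\tau(q,q',q',q)-2s=\tau_v-2s.
\]
The intervals $J_i$ have length at least $1$. If $J_1$ is ahead of $J_4$, then $[q,g_4q]$ lies in both $J_4$ and $I_4$. So $A_C$ and $A_E$ run in opposite directions, and $s=Y$.
Otherwise $[g_1^{-1}q,q]$ lies in both $J_1$ and $I_1$, the two axes run in the same direction, and $s=-Y$.

(3) Both intervals have length $1$, so $J_1=J_4+\sigma$ for some $\sigma$.
If $|\sigma|>1$, then $A_1$ and $A_4$ are at distance $|\sigma|-1$.
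If $0<|\sigma|<1$, they overlap in opposite directions in a segment of length exactly $1-|\sigma|$, and if $\sigma=0$, in one of length at least $1$.
If $|\sigma|=1$, then $g_1$ and $g_4$ both leave $A_E$, or both arrive on it, at the common point of $J_1$ and $J_4$, so they do not overlap in opposite directions.
In each case Lemma~\ref{lem:pair} gives $X=|\sigma|$.
\end{proof}

\subsection{Twist regions}

\begin{lem}
\label{lem:twist}
Consider a labeling of $[a]$, where $a\geq2$.
\begin{enumerate}
\item If $X<1$ then $\tau_h=a$, and if $X=1$ then $\tau_h=-a$.
\item If $X>0$, then $I_2=I_1+aX$.
\item If $X\notin\{0,1\}$, then $Y=1+aX-\min(X,1)>1$.
\item If $Y>1$, then $X>0$, $Y-1\leq aX$, and $J_1=J_4+X$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z_0=g_1$, $z_1=g_4$, and $z_{j+1}=z_jz_{j-1}z_j^{-1}$. Then $z_{j+1}z_j=C$ for all $j$, and $g_2=z_a^{-1}$, $g_3=z_{a+1}^{-1}$.

(1) By additivity it is enough to treat one crossing. The under-strand, from end $1$ to end $3$, has $w=z_1$, and the over-strand has $w=1$.
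If $X<1$, choose $o_1=o_4=o$ and $o_2=o_3=z_1o$. The under-strand has displacement $0$ and the over-strand has displacement $1$.
If $X=1$, the over-strand has displacement $0$. In the coordinates inherited from $A_C$, the map $w=Cz_0^{-1}$ moves $o_1$ forwards by $2-1=1$. Since $g_3$ runs backwards, the displacement is $-1$.

(2) Apply Lemma~\ref{lem:pair}(3) to each product $z_{j+1}z_j$.

(3) The gap between $I_1$ and $I_2$ has length $aX-\min(X,1)>0$, and this is the distance from $A_1$ to $A_2$.

(4) If $X=0$, then by Lemma~\ref{lem:pair}(4) the axes of all the $z_j$ have a common point, and $Y\leq1$. So $X>0$, and $Y-1$ is the gap between $I_1$ and $I_2$, which is at most $aX$.
The shortest path from $A_2$ to $A_1$ runs backwards along $A_C$ and ends at the terminal point $p$ of $I_1$. By Lemma~\ref{lem:pair}(1), $A_E$ follows this path, and $J_1$ begins at $p$.
In the same way, $J_4$ begins at the terminal point $p+X$ of $I_4$. As $A_E$ runs backwards along $A_C$, this means $J_1=J_4+X$.
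\end{proof}

Reflecting a diagram in the NW--SE diagonal, and inverting every label, turns a labeling of $[3]$ into a labeling of $V$, and conversely.
This operation interchanges $X$ and $Y$, and interchanges $\tau_h$ and $-\tau_v$.

\section{Proof of Theorem~\ref{thm:family}}
\label{sec:family}

We deduce Theorem~\ref{thm:family} from three propositions. The first two restrict the slopes of $K$, and the third produces them.

Define the \emph{defect} of a labeled tangle $T$ with $c(T)$ crossings by
\[
\delta(T)=c(T)-\tau_h(T).
\]
By Lemma~\ref{lem:twist}, $\delta([n])=0$ if $X=0$, and $\delta([n])=2n$ if $X=1$.

\begin{prop}
\label{prop:stack}
Let $a,Q\geq2$, with $a$ odd. Every labeling of $T=T(a,Q)$ has $Y-1\leq aX$. If $X\in\{0,1\}$, then one of the following holds.
\begin{enumerate}
\item[(a)] $X=1$, $Y>1$, $I_2$ is ahead of $I_1$, and $\delta(T)=2+2\frac{a-1}{Q}$.
\item[(b)] $X=1$, $Y\leq1$, and $\delta(T)$ is an even integer with $|\delta(T)-2ja|\leq2Q+2$ for some integer $0\leq j\leq Q$.
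\item[(c)] $X=0$, and $\delta(T)$ is either $2Qa$ or an even integer between $0$ and $2(Q-1)a$.
\end{enumerate}
Every labeling of $V$ has $Y-1\leq X$. If $X\in\{0,1\}$, then $\delta(V)\in\{0,\pm2,6\}$. Moreover, $\delta(V)\geq0$ if $X=0$, and $\delta(V)=6$ if $Y=0$.
\end{prop}

An action of the group of $K$ on a tree, with $\ell(\mu)=1$, labels each tangle in~\eqref{eqn:K}, and they all have the same $X$.

\begin{prop}
\label{prop:ring}
The link $K$ is a knot. Every such action has $X\in\{0,1\}$, and its slope is
\[
r=-2Q_0a_0+\sum_T\delta(T),
\]
where $T$ runs over the tangles in~\eqref{eqn:K}.
\end{prop}

Let $\mathbb{F}$ be the field of Puiseux series in $t^{-1}$ over $\mathbb{C}$, with $\deg t=1$. It is algebraically closed.
Finitely many matrices in $\mathrm{SL}_2(\mathbb{F})$ have their entries in a discretely valued subfield, and so act on its Bruhat--Tits tree.
After scaling, $\ell(g)=\max(\deg\tr g,0)$.

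\begin{prop}
\label{prop:rep}
For each $\Lambda\subset\{0,\ldots,k\}$, there is a representation of the group of $K$ in $\mathrm{SL}_2(\mathbb{F})$, with $\tr\mu=t$, whose action has the following properties. We have $X=1$. Each copy of $V$ has $Y=0$. The stack $T_i$ has $Y>1$ if $i\in\Lambda$, and $\delta(T_i)=0$ if $i\notin\Lambda$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Propositions~\ref{prop:stack} and~\ref{prop:ring}, every boundary slope is congruent modulo $2$ to $r_\Lambda$, where $\Lambda$ is the set of $i$ for which $T_i$ is in case (a).
The same propositions show that the action in Proposition~\ref{prop:rep} has slope exactly $r_\Lambda$.

Let $m$ and $l$ be the eigenvalues of $\mu$ and $\lambda$ on a common eigenvector, with $\deg m=1$, so that $\deg l=-r_\Lambda$.
The set of peripheral eigenvalues of a knot group has dimension at most $1$, and $m$ is transcendental over $\mathbb{C}$. Hence the $A$-polynomial~\cite{CCGLS} vanishes at $(m,l)$.
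At least two of its monomials then attain the top degree, so its Newton polygon has a side of slope $r_\Lambda$.

All crossings of~\eqref{eqn:K} have the same type with respect to a checkerboard coloring, so the diagram is alternating.
One checkerboard graph consists of two vertices joined by $n$ edges and by internally disjoint paths, some with multiple edges. It has no loop and no cut vertex, so the diagram is reduced and prime.
By Menasco~\cite{M}, $K$ is hyperbolic or a torus knot. A torus knot has only two boundary slopes, whereas $r_\emptyset<r_{\{0\}}<r_{\{0,1\}}$.
\end{proof}

\subsection{Restricting the slopes}

\begin{proof}[Proof of Proposition~\ref{prop:stack}]
The $Q$ copies of $[a]$ have the same $E$ and $Y$ as $T$. Write $X_1,\ldots,X_Q$ for their values of $X$.

Suppose $Y>1$. By Lemma~\ref{lem:twist}(4), each $X_\nu$ is positive, and $J_1=J_4+\sum X_\nu$ for $T$. Hence $X=\sum X_\nu$ by Lemma~\ref{lem:compare}(3), and $Y-1\leq aX_1\leq aX$.
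If $X\in\{0,1\}$, then $X=1$, and each $X_\nu<1$ because $Q\geq2$. Lemma~\ref{lem:twist}(3) now gives $X_\nu=\frac{Y-1}{a-1}$, so $Y=1+\frac{a-1}{Q}$.
Each copy has $\tau_v=\tau_h=a$, by Lemmas~\ref{lem:compare}(1) and~\ref{lem:twist}(1). Therefore $\tau_v(T)=Qa$.
As $J_1$ is ahead of $J_4$, Lemma~\ref{lem:compare}(2) shows that $I_2$ is ahead of $I_1$ and $\tau_h(T)=Qa-2Y$. This is case (a).

Suppose $Y\leq1$ and $X\in\{0,1\}$. By Lemma~\ref{lem:twist}(3), each $X_\nu$ is $0$ or $1$. Let $j$ be the number that equal $1$.
A copy with $X_\nu=0$ has $\tau_v=a$. A copy with $X_\nu=1$ has $\tau_v=-a$ if $Y<1$.
If $X_\nu=Y=1$, then $I_2$ is ahead of $I_1$ for that copy, so its $J_1$ is ahead of its $J_4$ and $\tau_v=-a+2$. Thus
\[
Qa-\tau_v(T)=
\begin{cases}
2ja&\text{if } Y<1,\\
2j(a-1)&\text{if } Y=1.
\end{cases}
\]
By Lemma~\ref{lem:compare}, $\tau_h(T)=\tau_v(T)$ unless $X=Y=1$, when they differ by $2$.
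This gives (b) if $X=1$. It gives (c) if $X=0$, once we exclude $Y=1$ with $j=Q$.
In that situation, the $Q+1$ arcs down the left side of $T$ meet $A_E$ in intervals of positive length placed end to end, in order. Since $Q\geq2$, the axes $A_1$ and $A_4$ are then disjoint, contrary to $X=0$.

For $V$ we apply the reflection to Lemma~\ref{lem:twist}. If $Y>1$, then $X=3Y$.
If $X\in\{0,1\}$, then either $Y=0$ and $\tau_v=-3$, or $Y=1$ and $\tau_v=3$.
Again $\tau_h=\tau_v$ unless $X=Y=1$, when they differ by $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
The strands of $T_0$ join NW to SW and NE to SE. Those of $T_1,\ldots,T_k$, of $V$, and of $[1]$ join opposite corners, and there are $k+N+n$ such summands in~\eqref{eqn:K}, an even number.
So the rest of the diagram joins the NE end of $T_0$ to its NW end, and the SE end to the SW end. Hence $K$ is a knot.

Direct $K$. In $T_0$ one strand travels down and the other up, so in each copy of $[a_0]$ both travel the same way horizontally. Every crossing of $T_0$ therefore contributes $-1$ to $\wri$.
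Outside $T_0$, one strand travels to the left and the other to the right. In each of $T_1,\ldots,T_k$ and $V$ they both travel up or both travel down, so they have opposite horizontal directions at every crossing.
All these crossings, and those of $[n]$, contribute $+1$. The formula for $r$ now follows from~\eqref{eqn:slope}.

Suppose $X\notin\{0,1\}$. For each tangle, $I_1$ and $I_2$ have length $\min(X,1)$, so $I_2=I_1+s$ for some $s$.
The interval $I_2$ of one tangle is the interval $I_1$ of the next, cyclically, so these shifts sum to zero.
The tangle $[n]$ has $s=nX$.
For any other tangle, the gap between $I_1$ and $I_2$ is the distance between $A_1$ and $A_2$, which is $\max(Y-1,0)$.
By Proposition~\ref{prop:stack}, $|s|\leq(a_i+1)X$ for $T_i$, and $|s|\leq2X$ for $V$. This contradicts~\eqref{eqn:n}.
\end{proof}

\begin{rem}
As a check on signs, consider $10_{79}$. It is the closure of the sum of three tangles: $[3]$ stacked on $[2]$, then $T(1,3)$, then $T(1,2)$. Here $\wri=0$.
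The computation for case (a) gives the first tangle $Y=\frac53$ and $\tau_h=5-\frac{10}{3}$. With $Y=0$ the other two have $\tau_h=-3$ and $-2$.
Formula~\eqref{eqn:slope} returns the known slope $\frac{10}{3}$ of~\cite{DG}.
\end{rem}

\subsection{Producing the slopes}

We now label tangles by matrices in $\mathrm{SL}_2(\mathbb{F})$ of trace $t$.
Let $(g,h)$ be a pair of such matrices, and let $\xi=\tr gh$. Then
\[
\tr[g,h]-2=(\xi-2)(\xi+2-t^2).
\]
Call $\xi$ \emph{regular} if $\xi\neq\pm2$ and $\xi\neq t^2-2$. In this case the pair is irreducible, and we can conjugate so that $gh=\operatorname{diag}(c,c^{-1})$.
The conditions $\tr g=\tr h=t$ and $\det g=1$ become
\[
g_{11}=\frac{tc}{1+c},\qquad g_{22}=\frac{t}{1+c},\qquad g_{12}\,g_{21}=\kappa(\xi),
\]
where $\kappa(\xi)=\frac{t^2}{\xi+2}-1\neq0$.
So, given the product, the pair is determined by $g_{12}$, and any two such pairs are conjugate by a diagonal matrix.

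A labeled tangle has a \emph{left pair} $(g,h)=(g_4,g_1)$ and a \emph{right pair} $(g',h')=(g_3^{-1},g_2^{-1})$, both with product $C$.
If $\xi=\tr C$ is regular, define its \emph{multiplier} to be $Z=g'_{12}/g_{12}$. Multipliers multiply under horizontal sums. Computing $\tr E=\tr g^{-1}g'$ gives
\begin{equation}
\label{eqn:Z}
\tr E=2-\kappa(\xi)(Z+Z^{-1}-2).
\end{equation}
If $\deg c>0$, the diagonal matrix that conjugates the left pair to the right pair translates $A_C$ by $\frac12\deg Z$. Hence
\begin{equation}
\label{eqn:shift}
I_2=I_1+\tfrac12\deg Z.
\end{equation}

For $[1]$ we have $g'=ChC^{-1}$, and so $Z=-c$. Thus $[a]$ has multiplier $(-c)^a$.
Let $P_a$ be the monic polynomial of degree $a-1$ with
\[
P_a(\omega+\omega^{-1})=\frac{\omega^a+\omega^{-a}-2}{\omega+\omega^{-1}-2}.
\]
For example, $P_3(y)=(y+1)^2$ and $P_4(y)=y^2(y+2)$. By~\eqref{eqn:Z}, the tangle $[a]$ has
\begin{equation}
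\label{eqn:twisttrace}
\tr E=2+(t^2-2-\xi)P_a(-\xi).
\end{equation}

The stacks $T_i$ with $i\notin\Lambda$ will be labeled as in the next lemma.

\begin{lem}
\label{lem:off}
Let $a\geq3$ be odd and $Q\geq2$. Any pair with regular $\xi$ of degree $2$ is the left pair of a labeling of $T(a,Q)$ with multiplier $1$ and defect $0$.
\end{lem}

\begin{proof}
Let $\omega$ be a primitive $a$th root of unity and $\rho=-\omega-\omega^{-1}$, which is regular.
Call two matrices $u,v$ of trace $t$ \emph{adjacent} if $\tr u^{-1}v=\rho$. Adjacent matrices form an irreducible pair.

Any irreducible pair $u,v$ has a common neighbor. Indeed, $1,u^{-1},v^{-1}$ span a non-degenerate subspace for the trace form. So the matrices $x$ with prescribed $\tr x$, $\tr u^{-1}x$, and $\tr v^{-1}x$ form a line on which $\det$ is a polynomial of degree exactly $2$, and this polynomial takes the value $1$.

Given the pair $(g,h)$, choose $v$ adjacent to $h$ and $g^{-1}$, and then $v'$ adjacent to $h$ and $v$. This gives chains of adjacent matrices from $h$ to $g^{-1}$ of lengths $2$ and $3$.
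By going back and forth, we get a chain $h=u_0,u_1,\ldots,u_Q=g^{-1}$.
Label the $\nu$th copy of $[a]$ with left pair $(u_\nu^{-1},u_{\nu-1})$. Its multiplier is $\omega^a=1$, so its right pair is the same.
These labelings fit together to label the stack, with multiplier $1$ and $E=1$.

Each copy has $X=Y=0$, so $\tau_v=\tau_h=a$. The stack has $X=1$ and $Y=0$, so $\tau_h=\tau_v=Qa$ by Lemma~\ref{lem:compare}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $i\in\Lambda$. For $\rho$ of degree $2/Q_i$, label $[a_i]$ with $\tr C=\rho$. By~\eqref{eqn:twisttrace}, $\tr E$ is
\[
\varepsilon_i(\rho)=2+(t^2-2-\rho)P_{a_i}(-\rho)=t^2\rho^{a_i-1}+\text{terms of lower degree}.
\]
This has degree $2+2\theta_i$, so it is regular.
The top pair $(g_1,g_2)$ and the bottom pair $(g_4^{-1},g_3^{-1})$ are therefore conjugate by a matrix $D$ commuting with $E$.
As in~\eqref{eqn:Z}, their multiplier $U$ satisfies $\rho=2-\kappa(\varepsilon_i)(U+U^{-1}-2)$.
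Conjugating this labeling by $1,D,\ldots,D^{Q_i-1}$ labels all of $T_i$, with vertical multiplier $U^{Q_i}$. For this labeling of $T_i$, the trace of $C$ is
\[
\Phi_i(\rho)=2+(\rho-2)P_{Q_i}\!\left(2+\frac{2-\rho}{\kappa(\varepsilon_i(\rho))}\right)=\rho^{Q_i}+\text{terms of lower degree},
\]
since $\kappa(\varepsilon_i(\rho))$ has leading term $-1$.

Next, for regular $\varepsilon$, the reflection of~\eqref{eqn:twisttrace} gives a labeling of $V$ with $\tr E=\varepsilon$ and $\tr C=2+(t^2-2-\varepsilon)(1-\varepsilon)^2$.

Consider the following equations in the unknowns $\eta,c,\varepsilon,Z$, and $\rho_i,Z_i$ for $i\in\Lambda$. Here $\xi$ stands for $\frac{t^2}{1+\eta}-2$, so that $\kappa(\xi)=\eta$.
\begin{align*}
\Phi_i(\rho_i)&=\xi, & \eta(Z_i+Z_i^{-1}-2)&=2-\varepsilon_i(\rho_i),\\
2+(t^2-2-\varepsilon)(1-\varepsilon)^2&=\xi, & \eta(Z+Z^{-1}-2)&=2-\varepsilon,\\
c+c^{-1}&=\xi, & c^nZ^N\prod_{i\in\Lambda}Z_i&=1.
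\end{align*}
Since $N>|\Lambda|$, the number
\[
d=\frac{2n+\sum_{i\in\Lambda}(2+2\theta_i)}{N-|\Lambda|}
\]
is positive. Substitute
\[
\eta=t^{-d}\hat\eta,\quad c=t^2\hat c,\quad Z=t^{-d}\hat Z,\quad \rho_i=t^{2/Q_i}\hat\rho_i,\quad Z_i=t^{d+2+2\theta_i}\hat Z_i,
\]
and divide each equation by its leading power of $t$. The equations are now defined over the ring of series of degree at most $0$. Modulo its maximal ideal they become
\begin{align*}
\hat\rho_i^{\,Q_i}&=1, & \hat\eta\hat Z_i&=-\hat\rho_i^{\,a_i-1},\\
(1-\varepsilon)^2&=1, & \hat\eta\hat Z^{-1}&=2-\varepsilon,\\
\hat c&=1, & \hat c^{\,n}\hat Z^N\prod_{i\in\Lambda}\hat Z_i&=1.
\end{align*}
A solution is $\hat\rho_i=\hat c=1$, $\varepsilon=0$, $\hat Z_i=-1/\hat\eta$, $\hat Z=\hat\eta/2$, where $\hat\eta^{N-|\Lambda|}=(-1)^{|\Lambda|}2^N$.
It is non-degenerate: the left column has simple roots, and eliminating $\hat Z_i$ and $\hat Z$ leaves an equation for $\hat\eta$ with simple roots.
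By Hensel's lemma it lifts to a solution over $\mathbb{F}$.

This solution gives labelings of $V$ and of the $T_i$, $i\in\Lambda$, with the same regular $\xi$ of degree $2$. So $X=1$. We have $Y=1+\theta_i$ for $T_i$, and $Y=0$ for $V$, as $\deg\varepsilon<0$.
By~\eqref{eqn:Z}, their multipliers are $Z_i^{\pm1}$ and $Z^{\pm1}$. We claim that all these exponents are $+1$.

For $T_i$, Proposition~\ref{prop:stack}(a) says that $I_2$ is ahead of $I_1$. By~\eqref{eqn:shift} the multiplier has positive degree, so it is $Z_i$.

For $V$, note that for any tangle $T$, the element $E$ of $T+[1]$ is the product $g_1g_3$ of $T$.
If $V$ had multiplier $Z^{-1}$, then $V+[1]$ would have multiplier $-cZ^{-1}$, and~\eqref{eqn:Z} would give $\deg\tr g_1g_3=-d+(2+d)=2$.
On the other hand, the reflection fixes the ends $1$ and $3$, so~\eqref{eqn:twisttrace} for $[3]+[1]$ gives
\[
\tr g_1g_3=2+(t^2-2-\varepsilon)\,\varepsilon^2(2-\varepsilon),
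\]
which has degree less than $2$. This proves the claim.

Finally, start with any pair having product $\operatorname{diag}(c,c^{-1})$ and label the tangles of~\eqref{eqn:K} from left to right, each time matching the left pair with the previous right pair.
Use conjugates of the labelings above for $V$ and for $T_i$ with $i\in\Lambda$, and Lemma~\ref{lem:off} for the other stacks.
Since $n$ is even, the product of all the multipliers is $c^nZ^N\prod Z_i=1$. The last right pair is thus the first left pair, and we have a representation of the group of $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:NP}}
\label{sec:NP}

We first encode an NP-complete problem in the knots of Theorem~\ref{thm:family}, and then show how to certify a boundary slope of an arbitrary knot.

An instance of \textsc{Exact Cover by 3-Sets} is a list $\Delta_1,\ldots,\Delta_s$ of three-element subsets of $\{1,\ldots,3u\}$. The question is whether some of them form a partition. This problem is NP-complete~\cite{GJ}.

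\begin{prop}
\label{prop:hard}
Fix a rational number $r<0$. From an instance of \textsc{Exact Cover by 3-Sets} one can construct, in polynomial time, a diagram of the form~\eqref{eqn:K} with the following properties.
If there is an exact cover, then $r=r_\Lambda$ for some $\Lambda$. If there is none, then $r$ is not a boundary slope of $K$.
\end{prop}

\begin{prop}
\label{prop:inNP}
Deciding whether $r$ is a boundary slope of a knot is in NP, where the input is a diagram together with $r$ written in binary.
Moreover, the number of digits in a boundary slope is bounded by a polynomial in the number of crossings.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
Passing to the mirror image changes the sign of every slope, so we may assume $r<0$.
The problem is NP-hard for reduced alternating diagrams of hyperbolic knots by Proposition~\ref{prop:hard} and Theorem~\ref{thm:family}. It is in NP by Proposition~\ref{prop:inNP}.
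\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Take variables $y_1,\ldots,y_{3u}$ and $z_1,\ldots,z_s$, with the equations
\[
y_j-y_{j+1}=0\quad(1\leq j<3u),\qquad y_j-\sum_{\Delta_\nu\ni j}z_\nu=0\quad(1\leq j\leq3u).
\]
Rename the variables $x_0,\ldots,x_k$, with $x_0=y_1$, and write equation $e$ as $\sum_ib_{ei}x_i=0$.
Each $b_{ei}$ is $0$ or $\pm1$, and each variable appears in one, two, or three equations.
Exact covers correspond to solutions in $\{0,1\}$ with $x_0=1$. In such a solution exactly $4u-1$ of $x_1,\ldots,x_k$ equal $1$.

Assign to the equations the smallest distinct primes $p_e>k+5$. These have polynomial size. Let
\[
\varphi_i=2\sum_e\frac{b_{ei}}{p_e},\qquad \pi_i=\prod_{e\,:\,b_{ei}\neq0}p_e .
\]
Then $|\varphi_i|<1$. For a subset $\Lambda$, we have $|\sum_{i\in\Lambda}b_{ei}|<p_e$. Consequently:
\begin{itemize}
\item[($*$)] $\sum_{i\in\Lambda}\varphi_i$ is an integer if and only if the indicator vector of $\Lambda$ solves the equations, and in that case the sum is $0$.
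\end{itemize}

For $i\geq1$, set $\theta_i=2+\varphi_i$, $Q_i=\pi_i$, and $a_i=Q_i\theta_i+1$. Then $Q_i$ and $a_i$ are odd and at least $3$.
Let $q$ be the denominator of $r$, and set
\[
Q_0=4q\pi_0,\qquad R=3N+12u-2,\qquad B=2Q_0+2+6N+4\sum_{i=1}^kQ_ia_i .
\]
Let $L$ be the least integer with $L>B+R+|r|+2$ and $L\equiv R\pmod 2$. Finally, set
\[
\theta_0=L+\frac r2+\varphi_0,\qquad a_0=Q_0\theta_0+1,\qquad n=Q_0a_0-L-R.
\]
Then $a_0$ is odd and $n$ is even. Since $\theta_0>L/2$ and $Q_0>20$, we have $a_0>10L$. So $n>2a_0>a_0+B$, which implies~\eqref{eqn:n}.
For fixed $r$, all these integers are bounded by a polynomial in $u+s$, and so is the number of crossings of $K$.

Suppose there is an exact cover, and let $\Lambda$ be the support of the corresponding solution. By ($*$),
\[
r_\Lambda=-2L-2R+6N+2\left(1+L+\frac r2+3(4u-1)\right)=r.
\]

Conversely, suppose $r$ is a boundary slope, and take an action with this slope. Note that $-L<r<0$.
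We apply Propositions~\ref{prop:stack} and~\ref{prop:ring}. The absolute values of the defects of $T_1,\ldots,T_k$ and the copies of $V$ sum to at most $B-2Q_0-2$.

If $X=0$, those defects are non-negative and $\delta([n])=0$.
Either $\delta(T_0)=2Q_0a_0$, and then $r\geq0$, or $\delta(T_0)\leq2(Q_0-1)a_0$, and then $r\leq-2a_0+B<-L$. Both are impossible.

So $X=1$ and $\delta([n])=2n$. If $T_0$ is in case (b), then for some integer $j\geq0$,
\[
|r-(2ja_0-2L-2R)|\leq B.
\]
This gives $r<-L$ if $j=0$, and $r>0$ if $j\geq1$. Again both are impossible.

Hence $T_0$ is in case (a). Let $\Lambda$ be the set of $i$ with $T_i$ in case (a). Then $0\in\Lambda$, and
\[
r\equiv2\sum_{i\in\Lambda}\theta_i\equiv r+2\sum_{i\in\Lambda}\varphi_i\pmod 2 .
\]
By ($*$), $\Lambda$ gives a solution with $x_0=1$, and so an exact cover.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), apply Proposition~\ref{prop:hard} to an instance that has an exact cover, and take the mirror image if $r>0$.
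For (3), use the same reduction, together with Theorem~\ref{thm:family} and the fact that the slopes of the sides of the Newton polygon are boundary slopes~\cite{CCGLS}.

For (2), membership in NP follows from Proposition~\ref{prop:inNP}. For hardness, use the construction above with $r=-1$.
If there is an exact cover, then $-1$ is a boundary slope.
If $K$ has an odd integral slope, then $\sum_{i\in\Lambda}\theta_i\equiv\frac12\pmod1$ for some $\Lambda$, by Theorem~\ref{thm:family}.
As $\theta_1,\ldots,\theta_k$ have odd denominators, $0\in\Lambda$. Then $\sum_{i\in\Lambda}\varphi_i$ is an integer, and ($*$) gives an exact cover.
\end{proof}

\subsection{The certificate}

From a diagram one can construct in polynomial time a triangulation of the knot exterior $M$ with a single vertex on $\partial M$, and express the boundary edges in terms of $\mu$ and $\lambda$.
(Start with the triangulation of~\cite{HLP}, and layer tetrahedra on the boundary to remove the other vertices.)
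Let $\nu$ be the number of tetrahedra. We use the following known results.

\begin{enumerate}
\item[(N1)] For a non-trivial knot, every boundary slope is the slope of a connected, orientable, essential normal surface whose projective class is a vertex of the solution space \cite[Sections 3 and 5]{JS}, \cite[Section 6]{JT}.
Its normal coordinates are at most $2^{7\nu}$~\cite{HLP}.
\item[(N2)] Whether a normal surface is connected and orientable can be decided in time polynomial in $\nu$ and the logarithm of its weight~\cite{AHT}.
\item[(N3)] Let $W$ be obtained by cutting a triangulated compact orientable $3$-manifold along an orientable normal surface. The regions between adjacent parallel normal disks form an $I$-bundle $\mathcal{B}\subset W$.
In time polynomial in the number of tetrahedra and the logarithm of the weight, one can compute a handle structure for the closure of $W-\mathcal{B}$ and, for each component of $\mathcal{B}$, the topological type of its base and the location of its vertical boundary \cite[Theorem 9.3]{La21}.
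\item[(N4)] Deciding whether a triangulated compact orientable $3$-manifold has incompressible boundary is in NP \cite[Theorem 1.7]{La21}.
\end{enumerate}

We cannot apply (N4) to $W$ directly, because the base of $\mathcal{B}$ may have exponentially large genus. The next lemma lets us reduce that genus.

\begin{lem}
\label{lem:genus}
Let $W$ be a compact orientable $3$-manifold containing an $I$-bundle over a connected surface $S$, which meets $\partial W$ in its horizontal boundary.
Suppose a circle divides $S$ into $S_0$ and $S_1$, where $S_0$ contains a once-punctured torus, and $S_1$ is orientable, of positive genus, and has only this boundary circle.
Then replacing $S_1$ by a once-punctured torus does not affect whether $\partial W$ is compressible.
\end{lem}

\begin{proof}
Let $W_0$ be the closure of $W-(S_1\times I)$, let $A=\partial S_1\times I$, and let $\gamma$ be the core of $A$.
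On each side of $A$, the surface $\partial W_0$ contains a once-punctured torus lying over $S_0$, and these two are disjoint. So $\gamma$ is essential in $\partial W_0$ and lies in a component of genus at least $2$.
We claim that $\partial W$ is compressible if and only if $\partial W_0$ has a compressing disk in $W_0$ that meets $\gamma$ at most once. This condition does not involve $S_1$.

Suppose there is such a disk. If it meets $\gamma$ once, band two parallel copies together along $\gamma$. The new boundary cuts off a once-punctured torus, so it is essential.
Thus we may assume the disk misses $A$. Its boundary is then essential in $\partial W$, since a disk in $\partial W$ cannot contain a copy of $S_1$.

Conversely, suppose $\partial W$ is compressible. If $A$ compresses in $W_0$, we are done.
Otherwise, choose a compressing disk $D$ for $\partial W$ meeting $A$ minimally. The usual innermost disk and outermost arc surgeries show that $D\cap A$ consists of spanning arcs of $A$.
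If there are none, then $D$ lies in $W_0$. It compresses $\partial W_0$, since $\gamma$ does not lie in a disk in $\partial W_0$.
If there are some, an outermost one cuts off a subdisk whose boundary contains an arc of $\partial W$ joining the two ends of $A$. This subdisk cannot lie in $S_1\times I$. So it lies in $W_0$ and meets $\gamma$ once.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inNP}]
The bound on the number of digits follows from (N1). If $r=0$ the answer is always yes, so assume $r\neq0$.

The first part of the certificate is the coordinate vector of a normal surface $F$, with entries at most $2^{7\nu}$.
We check the matching and quadrilateral conditions, and use (N2) to check that $F$ is connected and orientable.
From the coordinates on $\partial M$, we check that $\partial F$ is a non-empty union of essential curves of slope $r$. In particular, $F$ is not a disk.

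Double $M$ and $F$ along their boundaries, obtaining a closed orientable normal surface $DF$ in $DM$. Let $W$ be $DM$ cut along $DF$.
A compressing disk for $F$, or the double of a $\partial$-compressing disk, compresses $DF$.
Conversely, if $F$ is essential, then the knot is non-trivial and $\partial M$ is incompressible. An innermost disk and outermost arc argument with $\partial M$ then shows that $DF$ is incompressible.
So $F$ is essential if and only if $\partial W$ is incompressible.

Apply (N3) to $W$. The vertical annuli of $\mathcal{B}$ lie in a handle structure of polynomial size. The algorithm of~\cite{AHT} also determines which of their boundary circles lie on the same component of the horizontal boundary.
These data determine $W$.
For each component of $\mathcal{B}$ whose base has large genus, take $S_0$ of bounded genus and apply Lemma~\ref{lem:genus}.
In polynomial time we obtain a triangulated manifold $W'$ whose boundary is incompressible if and only if that of $W$ is.
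The second part of the certificate is the one provided by (N4) for the components of $W'$.

If the certificate is accepted, then $F$ is essential, and $r$ is a boundary slope. If $r$ is a boundary slope, then (N1) and (N4) provide a certificate that is accepted.
\end{proof}

\end{document}
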